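# Joint tails of diagonal stochastic recursions in every dimension and every dependence regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ solve $X\overset{d}{=}AX+B$ with $A$ diagonal. Damek and Mentemeier found the exact probability of a joint extreme for two blocks of coordinates, in one dependence regime and under Cramér's condition. We treat any number of blocks, arbitrary power thresholds and all regimes, including the critical ones, under nonarithmeticity and a moment condition. The probability is asymptotic to $Ct^{-\kappa}(\log t)^{-\gamma}$ with $0<C<\infty$, and $\kappa,\gamma$ are given by finitely many convex programs. We also describe the limit measure and determine exactly when hidden regular variation holds. For two blocks and the standard scaling it always holds. For three it can fail.

## 1. Introduction and results

### 1.1 Setting

Let $(A^{(k)},B^{(k)})_{k\ge1}$, the *steps*, be i.i.d. copies of $(A,B)$, where $A$ is a real diagonal $d\times d$ matrix and $B\in\mathbb R^d$. Put
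$$\Pi_k=A^{(1)}\cdots A^{(k)},\qquad X=\sum_{k\ge0}\Pi_kB^{(k+1)} .$$
The coordinates are grouped into $p$ blocks, $x=(x_1,\dots,x_p)$ with $x_i=(x_{ia})_a\in\mathbb R^{d_i}$. The basic case is $p=d$. We assume:

* **(A1)** There are $\alpha_{ia}>0$ and a random vector $U\in\mathbb R^p$ with $|A_{ia}|^{\alpha_{ia}}=e^{U_i}$, $Ee^{U_i}=1$ and $E|B_{ia}|^{\alpha_{ia}}<\infty$.
* **(A2)** Each block has a coordinate with $P(A_{ia}x+B_{ia}=x)<1$ for all $x\in\mathbb R$.
* **(A3)** $U$ is nonarithmetic: $Ee^{\mathrm i\langle\xi,U\rangle}\ne1$ for $\xi\ne0$.

Then the series converges, and its law is the unique solution of $X\overset d=AX+B$.

Write $\|x_i\|=\max_a|x_{ia}|^{\alpha_{ia}}$. For $r>0$ let $r\circ x_i=(r^{1/\alpha_{ia}}x_{ia})_a$, so that $\|r\circ x_i\|=r\|x_i\|$. Vectors $r\in(0,\infty)^p$ act blockwise. Let $K$ be the finite group generated by the support of the sign matrix $\operatorname{sgn}A$, and put
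$$\phi(\theta)=Ee^{\langle\theta,U\rangle}.$$

### 1.2 Previous results

By the theorems of Kesten [11] and Goldie [8], $P(\|X_i\|>t)$ is of order $1/t$ under a slightly stronger moment condition. Mentemeier and Wintenberger [12], for particular models, and Damek [2], in general, proved that different blocks are asymptotically independent.

The best previous result on joint extremes is due to Damek and Mentemeier [3]. They take $p=2$ and assume mixed moments and Cramér's condition on the characteristic function of the tilted law of $U$. They also assume:

$$\text{there is }\xi^*\in(0,1)^2\text{ with }\phi(\xi^*)=1\text{ and }\nabla\phi(\xi^*)\parallel(1,1).\tag{DM}$$

They prove that $t^{\xi_1^*+\xi_2^*}(\log t)^{1/2}P(t^{-1}\circ X\in\cdot)$ converges away from $\{x_1=0\}\cup\{x_2=0\}$. They show that the limit is nonzero if and only if $\min_i\|X_i\|$ is unbounded.

Two neighbouring problems have been solved. Dębicki, Ji and Rolski [4, 5] found the joint tail of the two componentwise maxima of a planar Brownian motion with drift, except at one critical correlation. Their phase transitions are the Gaussian counterpart of Corollary 2 below. Pan and Borovkov [13] found the probability that a random walk hits a remote orthant, an event that requires all coordinates to be large at the same time.

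### 1.3 The main theorem

Fix $v\in(0,\infty)^p$. Block $i$ will be compared with the threshold $t^{v_i}$; the standard scaling is $v=\mathbf 1=(1,\dots,1)$. Put
$$W_i=\max(1,e^{U_i},\|B_i\|),\qquad \psi(\theta)=E\prod_iW_i^{\theta_i},$$
$$\mathcal D=\{\theta\in[0,\infty)^p:\ \psi(\theta+\varepsilon\mathbf 1)<\infty\text{ for some }\varepsilon>0\}.$$
The set $\mathcal D$ is convex, relatively open in the orthant, and closed under decreasing coordinates.

Let $\theta_J$ be $\theta$ with the coordinates outside $J$ set to zero. For a permutation $\pi$ of $\{1,\dots,p\}$ let $J^\pi_l=\{\pi(l),\dots,\pi(p)\}$ and
$$\kappa_\pi=\sup\big\{\langle\theta,v\rangle:\ \theta\in\mathcal D,\ \phi(\theta_{J_l^\pi})\le1\text{ for }l=1,\dots,p\big\},\qquad \kappa=\min_\pi\kappa_\pi.\tag{1}$$
Call $\pi$ *optimal* if $\kappa_\pi=\kappa$. Our moment hypothesis is:

* **(M)** For each optimal $\pi$, the supremum in (1) is attained at a point $\theta^\pi$ such that $E[U_j^2\prod_iW_i^{\theta^\pi_i}]<\infty$ whenever $\theta_j^\pi=0$.

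The constraints in (1) define a compact subset of the orthant. Indeed, the set is convex, contains $0$, and is closed by Fatou's lemma. It contains no ray $\mathbb R_+\theta$, because the constraint for the last $l$ with $\theta_{\pi(l)}>0$ fails far along the ray. Hence $\kappa<\infty$. Moreover, **(M) holds for every $v$ if $A$ and $B$ have all moments and $E|U|^3<\infty$.**

We shall see that $\theta^\pi$ is unique. For optimal $\pi$ define
$$\gamma_\pi=\tfrac12\,\#\{l:\ \theta^\pi_{\pi(l)}>0,\ \phi(\theta^\pi_{J_l^\pi})<1\},$$
and put
$$\gamma=\min_{\pi\text{ optimal}}\gamma_\pi,\qquad \Theta=\{\theta^\pi:\ \pi\text{ optimal},\ \gamma_\pi=\gamma\}.$$

Let $\mathbb E=\prod_i\big((\mathbb R^{d_i}\cup\{\infty\})\setminus\{0\}\big)$, using one-point compactifications. Functions in $C_c(\mathbb E)$ vanish when $\min_i\|x_i\|$ is small, and we extend them by zero.

As in [3], we say that *hidden regular variation* holds if there are a normalisation $b(t)$ and a nonzero measure $\Lambda'$ on $\mathbb E\cap\mathbb R^d$ such that
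$$b(t)Ef(t^{-v}\circ X)\to\int f\,d\Lambda'\in\mathbb R$$
for all bounded continuous $f$ on $\mathbb R^d$ that vanish when $\min_i\|x_i\|$ is small.

**Theorem 1.** *Assume (A1)–(A3) and (M).*

*(a) There are constants $c_\theta\in(0,\infty)$ such that, for every $r\in(0,\infty)^p$,*
$$\lim_{t\to\infty}t^\kappa(\log t)^\gamma\,P\big(\|X_i\|>r_it^{v_i}\text{ for all }i\big)=\sum_{\theta\in\Theta}c_\theta\prod_ir_i^{-\theta_i}.$$

*(b) The measures $t^\kappa(\log t)^\gamma P(t^{-v}\circ X\in\cdot)$ converge vaguely on $\mathbb E$ to $\Lambda=\sum_{\theta\in\Theta}\Lambda_\theta$. Each $\Lambda_\theta$ is a nonzero $K$-invariant Radon measure, is carried by $\{x: x_i=\infty\iff\theta_i=0\}$, and satisfies*
$$\Lambda_\theta(r\circ\,\cdot)=\prod_ir_i^{-\theta_i}\,\Lambda_\theta(\cdot),\qquad r\in(0,\infty)^p .$$

*(c) Hidden regular variation holds if and only if $\Theta\subset(0,\infty)^p$. In that case one can take $b(t)=t^\kappa(\log t)^\gamma$ and $\Lambda'=\Lambda$.*

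### 1.4 What is new

The hypotheses of [3] imply ours. They give $\psi(1,1)<\infty$, hence $[0,1)^2\subset\mathcal D$. The point $\xi^*$ maximises $\theta_1+\theta_2$ on $\{\phi\le1\}$ and is feasible for both permutations. Thus $\Theta=\{\xi^*\}$ and $\gamma=\frac12$.

Even in this case Theorem 1 gives more:

* Cramér's condition is weakened to nonarithmeticity.
* The limit is always nonzero, with no support condition.
* The limit is homogeneous in each block separately, that is, multihomogeneous in the sense of [10].

The main advance is that (DM), $p=2$ and $v=\mathbf 1$ are all removed. For instance, the theorem covers stationary CCC-GARCH(1,1) volatilities with nondegenerate Gaussian innovations, as in [3], in every dimension and for all positive parameter values. For two blocks it gives the following classification.

**Corollary 2.** *Let $p=2$ and $v=\mathbf 1$. Assume (A1)–(A3), and that $A$ and $B$ have all moments. Then hidden regular variation holds. Under (DM), $\kappa=\xi_1^*+\xi_2^*$ and $\gamma=\frac12$. Otherwise $\gamma=0$ and*
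$$\kappa=\begin{cases}1+\max(\beta_1,\beta_2),&\phi(1,1)>1,\\ 1+\min(\beta_1,\beta_2),&\phi(1,1)\le1,\end{cases}$$
*where $\beta_1=\max\{\beta\ge0:\phi(1,\beta)\le1\}$ and $\beta_2=\max\{\beta\ge0:\phi(\beta,1)\le1\}$.*

In the next two examples $p=d$, $A_i=e^{U_i}$, $B_i=1$ and $v=\mathbf 1$. The vector $U$ is Gaussian with means $-\frac12$ and unit variances.

**Example 3.** Let $p\ge2$ and let all correlations equal $\lambda\in(-\frac1{p-1},1)$. Then
$$P(\min_iX_i>t)\sim\begin{cases}C\,t^{-p/(1+(p-1)\lambda)}(\log t)^{-(p-1)/2},&\lambda>0,\\ C\,t^{-(1+a+\dots+a^{p-1})},\quad a=1-2\lambda,&\lambda\le0.\end{cases}$$

**Example 4.** Let $p=3$. Let $U_1,U_2$ be independent, each with correlation $\lambda\in[\frac12,\frac1{\sqrt2})$ with $U_3$. Then $\Theta=\{(1,1,0)\}$ and $P(\min_iX_i>t)\sim Ct^{-2}$, but hidden regular variation fails.

**Method.** We use a decomposition by peak times instead of the implicit renewal theory of [3]. The blocks receive their largest summands in some order $\pi$. Between consecutive peaks, the steps are exponentially tilted by $\theta_{J_l^\pi}$. A strict constraint in (1) forces two consecutive peaks to stay a bounded time apart, and this costs a factor $(\log t)^{-1/2}$. The idea of optimising over a vector of times comes from Gaussian extreme value theory [6, 4].

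## 2. Three lemmas

Replace the law of $(A,B)$ by its equal mixture with the point mass at $(\mathrm{Id},0)$. Inserting identity steps does not change the law of $X$. The function $\phi$ becomes $(1+\phi)/2$, so the hypotheses and $\kappa,\gamma,\Theta,K$ are unchanged. **We assume from now on that this has been done.**

Then $\phi\ge\frac12$. Also $\log\phi$ is strictly convex, because $U$ has an atom at $0$ and, by (A3), is not carried by a hyperplane through $0$.

Write $T=\log t$, always assumed large, and let $|\cdot|$ be the $\ell^1$ norm. Constants $C,c>0$ may change from line to line. They do not depend on $T$ or on time indices. Let $P_\theta$ be the law of one step tilted by $e^{\langle\theta,U\rangle}/\phi(\theta)$. These laws are all equivalent. Fix $\rho\in(0,1]$ such that $\|\cdot\|^\rho$ is subadditive on each block. Put
$$S_k=U^{(1)}+\dots+U^{(k)},\qquad L_k=\operatorname{sgn}\Pi_k,\qquad Y_{k,i}=e^{S_{k,i}}W_i^{(k+1)} .$$
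Then $Y_{k,i}$ dominates both $e^{S_{k,i}}$ and $\|(\Pi_kB^{(k+1)})_i\|$. For $s\in[0,\infty)^p$ and $y>0$ write
$$\theta[s](y)=\theta_{\{i:\,s_i\ge y\}}.$$

**Lemma 5.** *For $\theta,\theta'\in\mathcal D$ there is $C$ such that, for all $n,n'\in\mathbb N_0^p$,*
$$E\prod_iY_{n_i,i}^{\theta_i/2}\,Y_{n_i',i}^{\theta'_i/2}\le C\prod_{k\ge1}\phi\big(\tfrac12\theta[n](k)+\tfrac12\theta'[n'](k)\big).$$

*Proof.* The expectation factorises over the steps. A step that contributes no factor $W$ gives exactly the corresponding factor on the right. Each of the at most $2p$ other steps gives at most $\psi((\theta+\theta')/2)$, while $\phi\ge\frac12$. ∎

That nondegenerate perpetuities have no atoms goes back to Grincevičius [9]. We need a uniform version for steps that are not identically distributed.

**Lemma 6.** *Fix finitely many laws $P_\theta$ and a block $i$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose the steps are independent with laws from this family, the law changes at most $p$ times along the sequence, and the series for $X_i$ converges a.s. Then $\sup_xP(\|X_i-x\|\le\delta)\le\varepsilon$.*

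*Proof.* It suffices to consider the coordinate given by (A2), and we drop its indices. Among the first $M+p$ pairs of steps $(2k-1,2k)$, choose $M$ whose two members have the same law. Swap the members of each chosen pair according to independent fair coins $\epsilon_k\in\{0,1\}$. This preserves the law of the sequence, and it changes the sum by $\sum_k\epsilon_k\Pi_{2k-2}\Gamma_k$, where
$$\Gamma_k=(1-A^{(2k-1)})B^{(2k)}-(1-A^{(2k)})B^{(2k-1)}.$$

We have $P(\Gamma_k\ne0)\ge c>0$. Otherwise $(1-a)B=(1-A)b$ a.s. for some $a\ne1$ and $b$, and $b/(1-a)$ would be a fixed point, contradicting (A2).

We use the Erdős–Littlewood–Offord inequality [7]. It says that if $h$ coefficients exceed $\delta'$ in modulus, a uniformly random subset sum lies in a given interval of length $\delta'$ with probability at most $2^{-h}\binom h{\lfloor h/2\rfloor}\le(1+h)^{-1/2}$.

Apply it conditionally on the unswapped steps. As $\delta'\downarrow0$, the number $h$ increases to a variable that dominates a binomial $(M,c)$ variable. The law of $h$ depends only on the laws of the first $2(M+p)$ steps, for which there are finitely many choices. Take $M$ large and then $\delta'$ small. ∎

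The next lemma is a local limit theorem in some coordinates and a central limit theorem in the others. The proof is the standard Fourier argument; compare [1, Ch. 10].

**Lemma 7.** *Let the steps have law $P_\theta$, where $0\neq\theta\in\mathcal D$ and $E_\theta|U|^2<\infty$. Put $I=\{i:\theta_i>0\}$ and $q=\#I$. Fix $\eta>0$, and let $m=\lfloor\eta T\rfloor$ and $\bar S_m=S_m-mE_\theta U$. Let $g>0$ be the density of $N(0,\eta\operatorname{Cov}_\theta U)$.*

*(a) Uniformly in $z\in\mathbb R^I$,*
$$E_\theta\big[e^{|\bar S_{m,I}|/\sqrt T};\ \bar S_{m,I}\in z+[0,1]^I\big]\le CT^{-q/2}.$$

*(b) Let $z_T\to z$ in $\mathbb R^I$. Let $h(x,\mathsf k,y)$ be bounded, a.e. continuous, and zero for $x$ outside a compact set. Then*
$$T^{q/2}E_\theta\,h\big(\bar S_{m,I}+\sqrt Tz_T,\ L_m,\ \bar S_{m,I^c}/\sqrt T\big)\to\int h(x,\mathsf k,y)\,g(-z,y)\,dx\,d\mathsf k\,dy,$$
*where $d\mathsf k$ is the uniform probability on $K$.*

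*Proof.* For a character $\chi$ of $K$ put $F_\chi(\xi)=E_\theta[e^{\mathrm i\langle\xi,U-E_\theta U\rangle}\chi(\operatorname{sgn}A)]$. If $|F_\chi(\xi)|=1$, the atom at the identity forces $e^{\mathrm i\langle\xi,U\rangle}\chi(\operatorname{sgn}A)=1$ a.s. Squaring and using (A3) gives $\xi=0$, and then $\chi=1$. Hence, on compact sets, $|F_1(\xi)|\le e^{-c|\xi|^2}$, and $|F_\chi|\le1-c$ for $\chi\ne1$.

Choose a strictly positive integrable function $h_0(x)=\int e^{\mathrm i\langle\xi,x\rangle}H(\xi)\,d\xi$ on $\mathbb R^I$ with $H\in C_c$. A product of sums of two Fejér kernels of incommensurable widths will do. For $h=h_0(x)e^{\mathrm i\langle a,x\rangle}\chi(\mathsf k)e^{\mathrm i\langle a',y\rangle}$, the left side of (b) equals
$$\int H(\xi/\sqrt T-a)\,e^{\mathrm i\langle\xi,z_T\rangle}\,F_\chi\big((\xi,a')/\sqrt T\big)^m\,d\xi .$$
By dominated convergence and Fourier inversion, this tends to the right side of (b). By Lévy's continuity theorem, the measures weighted by $h_0(x)$ converge weakly. This proves (b).

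The same formula gives $\sup_zP_\theta(S_{k,I}\in z+[0,1]^I)\le Ck^{-q/2}$. For (a), split $\bar S_{m,I}=S'+S''$ into two centred halves and use
$$e^{|S'+S''|/\sqrt T}\le e^{2|S'|/\sqrt T}+e^{2|S''|/\sqrt T}.$$
Both terms have bounded expectation, since $U_I$ has exponential moments near $0$ under $P_\theta$. For each term, apply the concentration bound to the other half. ∎

## 3. The optimal peak times

For $s\in[0,\infty)^p$ put
$$\ell(\theta,s)=\langle\theta,v\rangle-\int_0^\infty\log\phi(\theta[s](y))\,dy,\qquad R(s)=\sup_{\theta\in\mathcal D}\ell(\theta,s),\qquad\mathcal S=\{s:R(s)=\kappa\}.$$
Say that $\pi$ *sorts* $s$ if $s_{\pi(1)}\le\dots\le s_{\pi(p)}$. In that case, with $s_{\pi(0)}=0$,
$$\ell(\theta,s)=\langle\theta,v\rangle-\sum_l(s_{\pi(l)}-s_{\pi(l-1)})\log\phi(\theta_{J_l^\pi}).$$
This is the Lagrangian of (1). In particular $R(s)\ge\kappa_\pi\ge\kappa$.

**Lemma 8.** *The set $\mathcal S$ is a nonempty compact subset of $(0,\infty)^p$. A permutation is optimal if and only if it sorts some $s\in\mathcal S$.*

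*For $s\in\mathcal S$, the function $\ell(\cdot,s)$ has a unique maximiser $\theta\ne0$, and $\theta=\theta^\pi$ for every $\pi$ that sorts $s$. Moreover, $\phi(\theta[s](y))=1$ for all $y>0$, and*
$$\int_0^{s_i}E_{\theta[s](y)}U_i\,dy\ge v_i,\qquad\text{with equality if }\theta_i>0.\tag{2}$$

*Proof.* By Hölder's inequality, $\theta^0=\mathbf 1/(2p)$ lies in the interior of $\mathcal D$, and $\phi(\theta^0_J)<1$ for all $J\ne\emptyset$. Thus $\kappa>0$ and
$$\ell(\theta^0,s)\ge c\max_is_i.\tag{3}$$
Since $R$ is lower semicontinuous, $\mathcal S=\{R\le\kappa\}$ is compact.

A convex program with finite value and a strictly feasible interior point has nonnegative multipliers for which the supremum of the Lagrangian equals that value [14, Theorem 28.2]. The point $\theta^0$ is strictly feasible. So every optimal $\pi$ sorts some $s\in\mathcal S$.

Conversely, let $\pi$ sort $s\in\mathcal S$. Then $\kappa_\pi\le R(s)=\kappa$, so $\pi$ is optimal. For any maximiser $\theta$ in (1),
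$$\kappa=R(s)\ge\ell(\theta,s)\ge\langle\theta,v\rangle=\kappa .$$
Hence $\theta$ maximises $\ell(\cdot,s)$, and $\phi(\theta[s](y))=1$ for all $y>0$.

If $s_i=0$, increasing $\theta_i$ would increase $\ell$. So all $s_i$ are positive. Then $\ell(\cdot,s)$ is strictly concave, which gives uniqueness. Finally, (2) is the first-order condition for a maximum over the orthant. The means in (2) are finite, by (M) when $\theta_i=0$. ∎

For $s\in\mathcal S$ with maximiser $\theta$, put $I=\{i:\theta_i>0\}$. We call $\sigma=(\theta,(s_i)_{i\in I})$ a *scenario*. An ordering of $I$ is *admissible* if $s_i$ is nondecreasing along it. Admissible orderings are exactly the restrictions to $I$ of the permutations that sort $s$.

Given an admissible ordering, relabel the blocks so that it is $I=\{1,\dots,q\}$. Put $s_0=0$ and
$$\vartheta_l=\theta_{\{l,\dots,q\}},\qquad\vartheta_{q+1}=0,\qquad\tau_l=s_l-s_{l-1},\qquad\mu_{l,i}=E_{\vartheta_l}U_i\quad(i\ge l).$$
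By Lemma 8, $\phi(\vartheta_l)\le1$ **for every admissible ordering**. This is what taking the minimum over $\pi$ in (1) achieves.

Call $l\le q$ *tight* if $\phi(\vartheta_l)=1$, and *slack* otherwise. The index $1$ is tight. If the ordering is the restriction of $\pi$, it has $2\gamma_\pi\ge2\gamma$ slack indices. Furthermore,
$$\tau_l=0\ \text{ for slack }l,\qquad\mu_{l,l}>0\ \text{ for tight }l,\qquad\sum_{l\le i}\tau_l\mu_{l,i}=v_i\quad(i\le q).\tag{4}$$
The first and third statements come from Lemma 8. The second follows from strict convexity and $\phi(\vartheta_{l+1})\le1=\phi(\vartheta_l)$.

The triangular system (4) determines $\tau$ from $\theta$ and the ordering. So each permutation gives rise to at most one scenario, and **there are finitely many scenarios**.

## 4. Localisation and proof of Theorem 1

Choose $\eta>0$ with $\mathcal S\subset(2\eta,\infty)^p$, and put $m=\lfloor\eta T\rfloor$. For a scenario $\sigma$ and a small $\varepsilon\in(0,\eta)$, define integer windows and truncated sums by
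$$\mathcal W_i^\sigma=\begin{cases}\{k:|k-s_iT|\le\varepsilon T\},&i\in I,\\ \{k:k\ge m\},&i\notin I,\end{cases}\qquad X^\sigma_i=\sum_{k\in\mathcal W_i^\sigma}(\Pi_kB^{(k+1)})_i .$$
Let $\mathcal W^\sigma=\prod_i\mathcal W^\sigma_i$. We impose two requirements on $\varepsilon$.

First, within each scenario, the windows with $i\in I$ that have different centres are disjoint. Order $I$ by the values $n_i$, breaking ties by the original labels. Then every $n\in\mathcal W^\sigma$ induces an admissible ordering, so
$$\phi(\theta[n](k))\le1\qquad(n\in\mathcal W^\sigma,\ k\ge1).\tag{5}$$

Second, for distinct scenarios $\sigma,\sigma'$ and all $n\in\mathcal W^\sigma$, $n'\in\mathcal W^{\sigma'}$,
$$\prod_{k\ge1}\phi\big(\tfrac12\theta[n](k)+\tfrac12\theta'[n'](k)\big)\le e^{-cT}.\tag{6}$$
To see that this can be arranged, note that the step functions $\theta[s]$ and $\theta'[s']$ differ on an interval, and $\phi=1$ along both. By strict convexity, $\int\log\phi(\frac12\theta[s]+\frac12\theta'[s'])\,dy<0$. This integral is continuous in the times, which gives (6) for small $\varepsilon$.

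Call a vector in block $i$ *small* if its size $\|\cdot\|$ is at most $Ce^{(v_i-\delta)T}$, with $C,\delta$ as in the next lemma.

**Lemma 9.** *There are $C,\delta,c>0$ such that, outside an event of probability $O(e^{-(\kappa+c)T})$, one of the following holds.*

*(i) $X$ and each $X^\sigma$ have a small block.*

*(ii) For some $\sigma$, all blocks of $X-X^\sigma$ are small, and each $X^{\sigma'}$ with $\sigma'\ne\sigma$ has a small block.*

*Proof.* Let $\mathcal H_i=\{k\ge0:Y_{k,i}>e^{v_iT-\delta(T+k)}\}$ and $\mathcal H=\prod_i\mathcal H_i$. By subadditivity of $\|\cdot\|^\rho$, any subseries of $X_i$ that avoids $\mathcal H_i$ is small. Markov's inequality and Lemma 5 give, for $\theta\in\mathcal D$,
$$P(n\in\mathcal H)\le C_\theta\exp\big(-T\ell(\theta,n/T)+\delta|\theta|(T+\max_in_i)\big).$$
We discard three events.

1. By (3), there is $\bar s$ such that, for all small $\delta$, the vectors $n$ with $\max_in_i>\bar sT$ contribute $O(e^{-(\kappa+1)T})$ in total. Discard the event that $\mathcal H$ contains one of them.

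2. The points of $[0,\bar s]^p$ at distance at least $\varepsilon$ from $\mathcal S$ form a compact set on which $R>\kappa$. It is covered by finitely many open sets $\{\ell(\theta,\cdot)>\kappa+c\}$, with $c>0$. Discard the event that $\mathcal H$ contains an $n$ with $n/T$ in this set. There are polynomially many such $n$, so the event is negligible for small $\delta$.

3. Let $\sigma\ne\sigma'$, and let $n\in\mathcal W^\sigma$ and $n'\in\mathcal W^{\sigma'}$ have entries at most $\bar sT$. Lemma 5, (6) and $\langle\theta,v\rangle=\langle\theta',v\rangle=\kappa$ give $P(n,n'\in\mathcal H)\le Ce^{-(\kappa+c-C\delta)T}$. Discard the event that $\mathcal H$ contains such a pair. It too is negligible for small $\delta$.

On the remaining event there are two possibilities. If $\mathcal H=\emptyset$, some $\mathcal H_i$ is empty and (i) holds. Otherwise $\mathcal H$ lies in one $\mathcal W^\sigma$ and misses all the others. Since these are product sets, (ii) follows. ∎

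**Proposition 10.** *For each scenario $\sigma=(\theta,s_I)$, the measures $e^{\kappa T}T^\gamma P(t^{-v}\circ X^\sigma\in\cdot)$ converge vaguely on $\mathbb E$ to a Radon measure $\Lambda^\sigma$. It has the invariance, carrier and homogeneity stated for $\Lambda_\theta$ in Theorem 1(b). It is nonzero if and only if some admissible ordering has exactly $2\gamma$ slack indices.*

The proposition is proved in Section 5.

*Proof of Theorem 1.* Let $f\in C_c(\mathbb E)$ vanish on $\{\min_i\|x_i\|\le c_f\}$. It is uniformly continuous on $\mathbb R^d$. Take $f_0\ge0$ in $C_c(\mathbb E)$ with $f_0=1$ on $\{\min_i\|x_i\|\ge c_f/2\}$. Outside the exceptional event of Lemma 9,
$$\Big|f(t^{-v}\circ X)-\sum_\sigma f(t^{-v}\circ X^\sigma)\Big|\le o(1)\sum_\sigma f_0(t^{-v}\circ X^\sigma),$$
with a deterministic $o(1)$. So Proposition 10 gives vague convergence to $\sum_\sigma\Lambda^\sigma$. Group the scenarios by $\theta$. By Lemma 8, the nonzero groups are exactly those with $\theta\in\Theta$. This proves (b).

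The sets $\{x:\|x_i\|>r_i\ \forall i\}$ are relatively compact and exhaust $\mathbb E$. By homogeneity their $\Lambda_\theta$-mass is $c_\theta\prod_ir_i^{-\theta_i}$, so $c_\theta\in(0,\infty)$. The mass is continuous in $r$, so these are continuity sets. This proves (a).

If $\Theta\subset(0,\infty)^p$, then $\Lambda$ is carried by $\mathbb R^d$. The test functions in the definition of hidden regular variation are then bounded, compactly supported in $\mathbb E$ and $\Lambda$-a.e. continuous. So the convergence extends to them.

Conversely, suppose hidden regular variation holds with limit $\Lambda'$. Take $f\ge0$ in $C_c(\mathbb E)$ with positive integral under $\Lambda'$ and under every $\Lambda_\theta$. The probability measures proportional to $f(x)P(t^{-v}\circ X\in dx)$ converge weakly on $\mathbb E$ to a multiple of $f\Lambda'$, and also to a multiple of $f\Lambda$. Hence $f\Lambda$ is carried by $\mathbb R^d$, and no $\theta\in\Theta$ has a zero coordinate. This proves (c). ∎

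## 5. Proof of Proposition 10

Fix $\sigma$, and fix $f\in C_c(\mathbb E)$ with $0\le f\le1$. For $i\in I$ let $N_i$ be the first maximiser of $k\mapsto Y_{k,i}$ on $\mathcal W_i^\sigma$. We split the expectation according to the admissible ordering induced by $N$. Fix one such ordering and relabel as in Section 3.

Let $n=(n_1,\dots,n_q)$ lie in the windows and induce this ordering. Put $n_0=0$ and
$$\Delta_l=n_l-n_{l-1},\qquad u_l=\frac{\Delta_l-\tau_lT}{\sqrt T},\qquad w(n)=\prod_{l\text{ slack}}\phi(\vartheta_l)^{\Delta_l},\qquad V_i=S_{n_i,i}-v_iT .$$

Let $Q_n$ be the law under which the steps are independent, with law $P_{\vartheta_l}$ on $(n_{l-1},n_l]$ and the untilted law after $n_q$. We also write $Q_n$ for its expectation. Since $w(n)\,dQ_n=\exp(\sum_{i\le q}\theta_iS_{n_i,i})\,dP$,
$$\begin{aligned}a_T(n)&:=T^{q/2}e^{\kappa T}E[f(t^{-v}\circ X^\sigma);N=n]\\&\phantom{:}=w(n)\,T^{q/2}\,Q_n\big[e^{-\langle\theta,V\rangle}f(t^{-v}\circ X^\sigma);N=n\big].\end{aligned}$$

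Under $Q_n$ the first $m$ steps have law $P_\theta$, and Lemma 7 applies to them. For $i\le q<j$ define
$$Z_i=e^{-S_{n_i,i}}\circ(L_mX^\sigma)_i,\qquad\zeta_i=\frac{V_i-\bar S_{m,i}}{\sqrt T},\qquad\zeta_j=\frac{\log\|X_j^\sigma\|-v_jT-\bar S_{m,j}}{\sqrt T}.$$
The triple $(Z,\zeta,N)$ depends only on the steps after $m$. Moreover,
$$\begin{gathered}(t^{-v}\circ X^\sigma)_i=L_m(e^{V_i}\circ Z_i),\qquad V_i=\bar S_{m,i}+\sqrt T\zeta_i,\\ \|(t^{-v}\circ X^\sigma)_j\|=\exp\big(\bar S_{m,j}+\sqrt T\zeta_j\big).\end{gathered}\tag{7}$$
By (4), the mean of $\zeta_i$ for $i\le q$ is $b_i=\sum_{l\le i}u_l\mu_{l,i}$.

### Step 1. Decay around the peaks

For $i\le q$ and $k\in\mathcal W_i^\sigma$,
$$w(n)\,Q_n\big[(e^{-S_{n_i,i}}Y_{k,i})^{\theta_i/2}\big]\le Ce^{-c|k-n_i|}.\tag{8}$$
To see this, apply Lemma 5 with $\theta'=\theta$, where $n'$ is obtained from $n$ by replacing $n_i$ with $k$. By (5) and convexity, every factor on the right is at most $1$. For $|k-n_i|$ of the factors, the argument is the midpoint of two distinct vectors from a fixed finite set. By strict convexity these factors are at most $e^{-c}$.

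Put
$$G_i=\sum_{k\in\mathcal W_i^\sigma}\min(1,e^{-S_{n_i,i}}Y_{k,i})^\rho,\qquad M_i=W_i^{(n_i+1)}G_i^{1/\rho}\ge1 .$$
On $\{N=n\}$ we have $e^{-S_{n_i,i}}Y_{k,i}\le W_i^{(n_i+1)}$ throughout the window, so $\|Z_i\|\le M_i$. We have three moment bounds.

* For every large $a$, $Q_nG_i^a\le C_a/w(n)$. This follows from (8) and Minkowski's inequality.
* For some $\varepsilon_0>0$, $Q_n\prod_{i\le q}(W_i^{(n_i+1)})^{\theta_i+\varepsilon_0}\le C$. Indeed, the tilt at step $n_i+1$ does not involve coordinate $i$, so each step concerned contributes at most $2\psi(\theta+\varepsilon_0\mathbf 1)$.
* For every $a$ and all large $T$, $Q_ne^{a|\zeta_I-b|}\le C_a$. Indeed, $\sqrt T(\zeta_i-b_i)$ is a sum of $O(T)$ independent centred variables with uniform exponential moments.

Apply Hölder's inequality, with an exponent close to $1$ for the product of the $W$'s and large exponents for the other factors. For a sufficiently small $\varepsilon_1\in(0,\frac12\min_{i\le q}\theta_i)$ this gives
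$$Q_n\Big[e^{|\zeta_I-b|}\prod_{i\le q}M_i^{\theta_i+2\varepsilon_1}\Big]\le C\,w(n)^{-1/2}.\tag{9}$$

### Step 2. A summable majorant

On the event that $N=n$ and $f(t^{-v}\circ X^\sigma)\ne0$, (7) gives $V_i\ge-\log M_i-C$. Also, for large $T$,
$$|b|\le\varepsilon_1|V|+|\bar S_{m,I}|/\sqrt T+|\zeta_I-b|.$$

Condition on the steps after $m$, divide the range of $V$ into unit cubes, and apply Lemma 7(a) to each cube. Summing the suprema of $e^{-\langle\theta,V\rangle+2\varepsilon_1|V|}$ over the relevant cubes gives at most $C\prod_iM_i^{\theta_i+2\varepsilon_1}$. By (9),
$$\begin{aligned}w(n)\,T^{q/2}\,Q_n\big[e^{-\langle\theta,V\rangle+\varepsilon_1|V|}f(t^{-v}\circ X^\sigma);N=n\big]&\le Ce^{-|b|}w(n)^{1/2}\\&\le C\exp\Big(-c\sum_{l\text{ tight}}|u_l|-c\sum_{l\text{ slack}}\Delta_l\Big).\end{aligned}\tag{10}$$
The last inequality uses $\sum_{\text{tight}}|u_l|\le C(|b|+\sum_{\text{slack}}\Delta_l)$. This holds because the system defining $b$ is triangular, with $\mu_{l,l}>0$ for tight $l$.

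### Step 3. Convergence of the variables after time $m$

Fix the slack gaps $\Delta_l$. For tight $l$ let $u_l\to u_l^*\in\mathbb R$, where $u_l^*>0$ if $\tau_l=0$. Then $w(n)$ is constant, the tight gaps are at least $c\sqrt T$, and $n_i=s_iT+O(\sqrt T)$. We claim that, under $Q_n$,
$$(Z,\mathbf 1_{\{N=n\}},\zeta)\Rightarrow(Z^*,\iota^*,\zeta^*),\tag{11}$$
where a.s. all $Z_i^*\neq0$ and $\zeta^*\in\mathbb R^q\times(-\infty,\infty]^{p-q}$.

*Local variables.* A *cluster* is a tight index $l$ together with the slack indices that immediately follow it. Let $l'$ be the next tight index, or $q+1$ if there is none. Seen from time $n_l$, the steps converge to a two-sided independent sequence. It has law $P_{\vartheta_l}$ on the left, then the finitely many steps of the slack gaps, and then law $P_{\vartheta_{l'}}$. Different clusters give independent sequences.

Put $\tilde Z_i=(\Pi_{n_i}^{-1}X^\sigma)_i$. By (8), the variables $\tilde Z_i$ and $\mathbf 1_{\{N_i=n_i\}}$ are approximated in probability, uniformly in $T$, by their versions that use only the terms with $|k-n_i|\le\bar k$, as $\bar k\to\infty$. The bound (8) also holds for the two-sided sequences. Hence these variables converge jointly to the same functionals of the two-sided sequences.

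The limit of $\tilde Z_i$ is the sum of a series over the past and an independent series over the future. By Lemma 6 it is a.s. nonzero.

*The variables $\zeta$.* For $i\le q$, convergence follows from the central limit theorem. For $j>q$ put
$$\zeta_j'=\Big(\max_{m\le k\le n_q}S_{k,j}-v_jT-\bar S_{m,j}\Big)\Big/\sqrt T .$$
We first compare $\zeta_j$ with $\zeta'_j$. Let $X'$ be the copy of $X$ formed from the steps after $n_q$. Then
$$\|X_j^\sigma\|^\rho\le\exp\Big(\rho\max_{m\le k\le n_q}S_{k,j}\Big)\Big(\sum_{m<k\le n_q}(W_j^{(k)})^\rho+\|X_j'\|^\rho\Big).$$
The variable $W_j$ has a positive moment under each $P_{\vartheta_l}$. So the last bracket is at most $T^C$ with probability tending to one, and $\zeta_j\le\zeta_j'+o_P(1)$.

For the converse, fix $x\in\mathbb R$ and $\varepsilon'>0$. Stop at the first $k\ge m$ with $S_{k,j}-v_jT-\bar S_{m,j}>(x+\varepsilon')\sqrt T$. Given the steps up to that time, the event $\zeta_j\le x$ requires block $j$ of the series formed from the later steps to lie in a prescribed ball of radius $e^{-\varepsilon'\sqrt T}$. By Lemma 6,
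$$Q_n(\zeta_j\le x,\ \zeta_j'>x+\varepsilon')\to0 .$$
Thus the distance between $\zeta_j$ and $\zeta_j'$ in the compact space $[-\infty,\infty]$ tends to zero in probability.

Now split $[m,n_q]$ at the times $n_l$. By (M), the increments of $S_{\cdot,j}$ have finite variance. On a piece with $\mu_{l,j}\ne0$, the maximum is within $O_P(1)$ of the value at an endpoint. On a piece with $\mu_{l,j}=0$, it is the value at the left endpoint plus the maximum of a centred walk.

After division by $\sqrt T$, all the centred terms converge jointly with $\zeta_I$, by Donsker's theorem. Pieces with $\tau_l=0$ contribute zero to these limits. The deterministic terms are $(m\mu_{1,j}-v_jT)/\sqrt T$ and
$$\sqrt T\Big(\sum_{h\le l}\tau_h\mu_{h,j}-v_j\Big)+\sum_{h\le l}u_h\mu_{h,j},\qquad l\le q .$$
They all converge in $[-\infty,\infty]$. By (2) and $EU_j<0$, we have $\sum_{h\le l}\tau_h\mu_{h,j}\ge v_j$ for at least one $l$. Hence $\zeta$ converges in law, and $\zeta_j^*>-\infty$.

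*Signs and joint convergence.* We have $Z_i=L_mL_{n_i}\tilde Z_i$. The matrix $L_mL_{n_i}$ is the product of the signs accumulated over $(m,n_1],\dots,(n_{i-1},n_i]$. The signs over slack gaps are local variables.

In the middle of each of the other intervals, reserve $\lfloor T^{1/4}\rfloor$ steps. The product of their signs tends to the uniform law on $K$, because the sign walk is irreducible and has an atom at the identity.

Up to $o_P(1)$, the local variables depend only on the steps within $T^{1/4}$ of the $n_i$. Deleting those steps and the reserved ones changes the rescaled centred sums by $o_P(1)$. So the local variables, the signs over the long intervals, and $\zeta$ are asymptotically independent. This proves (11).

### Step 4. The limit measure

For $\zeta\in\mathbb R^q\times(-\infty,\infty]^{p-q}$ put
$$\omega(\zeta)=\int_{\{y:\ y_j>-\zeta_j\ \forall j>q\}}g(-\zeta_I,y)\,dy>0 .$$
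If $q=p$, this means $\omega(\zeta)=g(-\zeta)$.

Insert a cutoff $h(V)$, with $h\in C_c(\mathbb R^q)$, into the $Q_n$-expression for $a_T(n)$, and condition on the steps after $m$. Suppose the conditioned values of $(Z,\zeta)$ converge to $(z,\zeta^\circ)$. By (7), block $j>q$ tends to $\infty$ or to $0$ according to the sign of $\bar S_{m,j}/\sqrt T+\zeta^\circ_j$. The convergence is uniform outside any strip around the value $0$, whatever the direction of that block. By Lemma 7(b), thin strips have small limiting mass. So Lemma 7(b) and the uniform continuity of $f$ show that $T^{q/2}$ times the conditional expectation of $h(V)e^{-\langle\theta,V\rangle}f(t^{-v}\circ X^\sigma)$ tends to
$$\omega(\zeta^\circ)\iint h(x)e^{-\langle\theta,x\rangle}f\big(\mathsf k(e^x\circ z),\infty,\dots,\infty\big)\,dx\,d\mathsf k .$$

By Lemma 7(a), these rescaled conditional expectations are uniformly bounded. We may therefore integrate, using (11) and the Skorokhod representation. The factor $e^{\varepsilon_1|V|}$ in (10) lets us remove the cutoff. Thus
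$$a_T(n)\to a(\Delta,u^*):=w(n)\,E\Big[\iota^*\,\omega(\zeta^*)\iint e^{-\langle\theta,x\rangle}f\big(\mathsf k(e^x\circ Z^*),\infty,\dots,\infty\big)\,dx\,d\mathsf k\Big],\tag{12}$$
where $\Delta$ denotes the vector of slack gaps.

Suppose the ordering has $\nu$ slack indices. Each of the $q-\nu$ tight variables $u_l$ runs over a grid of mesh $T^{-1/2}$. By (10), (12) and dominated convergence,
$$\begin{aligned}&e^{\kappa T}T^{\nu/2}E\big[f(t^{-v}\circ X^\sigma);\ N\text{ induces the ordering}\big]\\&\qquad=T^{-(q-\nu)/2}\sum_na_T(n)\ \longrightarrow\ \sum_\Delta\int a(\Delta,u)\,du<\infty .\end{aligned}\tag{13}$$
Here $\Delta$ runs over the slack gaps allowed by the tie-breaking rule. The variable $u_l$ runs over $\mathbb R$ if $\tau_l>0$, and over $(0,\infty)$ if $\tau_l=0$.

By (12), the limit in (13) is the integral of $f$ against a Radon measure. This measure is $K$-invariant and is carried by $\{x_i=\infty\iff i>q\}$. Translating $x$ in (12) gives the stated homogeneity.

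Now sum over the admissible orderings. Each has $\nu\ge2\gamma$, and those with $\nu>2\gamma$ vanish under the normalisation $e^{\kappa T}T^\gamma$. This proves the convergence in Proposition 10. It also shows that $\Lambda^\sigma=0$ if no ordering has $\nu=2\gamma$.

### Step 5. Positivity

Suppose some admissible ordering has $\nu=2\gamma$. Choose any allowed slack gaps, and consider the two-sided sequence of each cluster. For $i$ in the cluster, (8) and the Borel–Cantelli lemma show that the two-sided version of $e^{-S_{n_i,i}}Y_{k,i}$ tends to $0$ in both time directions. So it has a first maximiser.

In each cluster, choose a value of the vector of first maximisers that has positive probability. Reorder the cluster according to this value, using the tie-breaking rule, and take its successive differences as the new gaps.

The new ordering is admissible, because $s_i$ is constant on each cluster. The first position of each cluster is still tight, because its vector $\vartheta_l$ is unchanged. All other positions are still slack, because no admissible ordering has fewer than $2\gamma$ slack indices.

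After a shift of the origin, each new two-sided sequence differs from the old one only in the laws of finitely many steps, and these laws are equivalent. So the chosen positions of the maximisers still have positive probability. That is, $P(\iota^*=1)>0$ for the new ordering and gaps, for every $u^*$.

Take $f=1$ on $\{\min_i\|x_i\|\ge1\}$. Since $\omega>0$ and all $Z_i^*\ne0$, formula (12) gives $a(\Delta,u^*)>0$ for every $u^*$. By (13), $\Lambda^\sigma\ne0$. ∎

## 6. The corollary and the examples

*Proof of Corollary 2.* The constraints in (1) are $\phi(\theta)\le1$ and $\theta_{\pi(2)}\le1$. Strict convexity gives $\phi(\frac12,\frac12)<1$, so $\kappa>1$. A feasible point on an axis has value at most $1$. Hence all maximisers have positive coordinates, (M) holds, and Theorem 1(c) gives hidden regular variation. The case (DM) was treated in Section 1.4.

Suppose (DM) fails. Let $\pi$ be optimal and $\theta=\theta^\pi$. By Lemma 8, $\phi(\theta)=1$.

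If $\theta_{\pi(2)}<1$, then $\theta$ is a local maximiser of $\theta_1+\theta_2$ on $\{\phi\le1\}$. It is therefore the unique global maximiser, and $\nabla\phi(\theta)\parallel(1,1)$. The other permutation then has value at most $\kappa$. So it is optimal, with the same maximiser, and $\theta_{\pi(1)}\le1$. Since (DM) fails, $\theta_{\pi(1)}=1$.

In either case, both constraints are equalities for some optimal permutation. So $\gamma=0$ and, by symmetry, we may assume $\kappa=1+\beta_1$.

If $\phi(1,1)>1$, then $\beta_2<1$, so $(\beta_2,1)$ is feasible for both permutations. Hence $\beta_2\le\beta_1$.

If $\phi(1,1)\le1$, then $\beta_1\ge1$. The program with the constraint $\theta_2\le1$ has a feasible point of value at least $1+\beta_1$. The segment from that point to $(1,\beta_1)$ lies in $\{\phi\le1\}$. It meets the line $\theta_2=1$ at a point $(\beta,1)$ with $\beta\ge\beta_1$. Hence $\beta_2\ge\beta_1$. ∎

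*Verification of Example 3.* By symmetry it suffices to take $\pi=\mathrm{id}$. We have
$$2\log\phi(\theta)=(1-\lambda)\sum_i\theta_i^2+\lambda\Big(\sum_i\theta_i\Big)^2-\sum_i\theta_i .$$

For $\lambda>0$ take $\theta_i=1/(1+(p-1)\lambda)$. Then $\phi(\theta)=1$, the gradient is a positive multiple of $\mathbf 1$, and the other $p-1$ constraints are strict. So $\theta$ is the maximiser and $\gamma=(p-1)/2$.

For $\lambda\le0$ take $\theta_i=a^{p-i}$, where $a=1-2\lambda\geq1$. All $p$ constraints are equalities, and
$$\mu_{l,i}=\tfrac12\big((1+a)a^{p-i}-a^{p-l+1}\big),\qquad i\ge l .$$
This is nonincreasing in $i$ and positive for $i=l$. By induction, the triangular system $\sum_{l\le i}\tau_l\mu_{l,i}=1$ has a nonnegative solution. These are Lagrange multipliers for $\theta$. So $\theta$ is the maximiser and $\gamma=0$. ∎

*Verification of Example 4.* For $\theta=(1,1,0)$ we have $\phi(\theta_J)=1$ for all $J$, and $\nabla\log\phi(\theta)=\frac12(1,1,4\lambda-1)$. By convexity, every $\theta'\ge0$ with $\phi(\theta')\le1$ satisfies $\theta_1'+\theta_2'+(4\lambda-1)\theta_3'\le2$. Since $4\lambda-1\ge1$, the point $\theta$ is the maximiser for every permutation. So $\kappa=2$, $\gamma=0$ and $\Theta=\{\theta\}$, and Theorem 1(c) applies. ∎

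## References

1. L. Breiman, *Probability*, Addison-Wesley, 1968.
2. E. Damek, Stochastic recurrence equation with diagonal matrices, arXiv:2106.11243.
3. E. Damek and S. Mentemeier, Hidden regular variation for stochastic recursions with diagonal matrices, arXiv:2510.23130.
4. K. Dębicki, L. Ji and T. Rolski, Logarithmic asymptotics for probability of component-wise ruin in a two-dimensional Brownian model, arXiv:1906.09347.
5. K. Dębicki, L. Ji and T. Rolski, Exact asymptotics of component-wise extrema of two-dimensional Brownian motion, arXiv:2003.02954.
6. K. Dębicki, K. Kosiński, M. Mandjes and T. Rolski, Extremes of multidimensional Gaussian processes, *Stochastic Process. Appl.* 120 (2010).
7. P. Erdős, On a lemma of Littlewood and Offord, *Bull. Amer. Math. Soc.* 51 (1945).
8. C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, *Ann. Appl. Probab.* 1 (1991).
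9. A. K. Grincevičius, On the continuity of the distribution of a sum of dependent variables connected with independent walks on lines, *Theory Probab. Appl.* 19 (1974).
10. E. Hashorva, Multiradial regular variation, arXiv:2609.23821.
11. H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973).
12. S. Mentemeier and O. Wintenberger, Asymptotic independence ex machina: extreme value theory for the diagonal SRE model, arXiv:1907.10379.
13. Y. Pan and K. Borovkov, The exact asymptotics of the large deviation probabilities in the multivariate boundary crossing problem, arXiv:1708.09605.
14. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
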